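\documentclass[a4paper,12pt]{article}

\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\roo}{\varrho}
\newcommand{\lalpha}{\underline{\alpha}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dimloc}{dim_{loc}}
\DeclareMathOperator{\ldimloc}{\underline{dim}_{loc}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}
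\DeclareMathOperator{\proj}{proj}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{An Elementary Proof of the Multifractal Formalism for Dominated Planar Self-Affine Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Batsis, K\"aenm\"aki, and Kempton computed part of the local dimension spectrum of quasi-Bernoulli measures on dominated planar self-affine sets, in the dimension ranges $(0,1)$ and $(1,2)$. We give an elementary proof of both of their theorems, using neither the B\'ar\'any--Hochman--Rapaport theorem nor exact dimensionality. In the range $(1,2)$, these are replaced by a direct Fourier argument, which shows that the auxiliary Gibbs measure has absolutely continuous projections along almost all Furstenberg directions.
\end{abstract}

\section{Introduction} \label{sec:intro}

Fix $N \ge 2$ invertible affine maps $\fii_i(x) = A_ix+v_i$ of the plane with $\|A_i\|<1$. Their \emph{self-affine set} is the non-empty compact set $X$ with $X = \bigcup_{i=1}^N \fii_i(X)$, and the \emph{strong separation condition} asks this union to be disjoint. For a measure $\mu$ on $X$, put
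\[
  \dimloc(\mu,x) = \lim_{r \downarrow 0} \frac{\log\mu(B(x,r))}{\log r},
  \qquad
  X(\mu,s) = \{x \in X : \dimloc(\mu,x) = s\},
\]
and write $\ldimloc$ for the lower limit. The multifractal formalism predicts that the \emph{local dimension spectrum} $s \mapsto \dimh(X(\mu,s))$ is the Legendre transform of an $L^q$-spectrum. For separated self-similar measures this is classical \cite{CM}. In the self-affine case, the natural candidate is Falconer's symbolic $L^q$-spectrum $\tau$ from \cite{Falconer}, which we recall in Section \ref{sec:symbolic}. Barral and Feng \cite{BF} confirmed the prediction, on part of the spectrum, for almost all translations $v_i$.

Batsis, K\"aenm\"aki, and Kempton \cite{BKK} obtained results for fixed translations when the matrices are dominated. Their hypotheses involve the set $X_F \subset \RP$ of Furstenberg directions, defined in Section \ref{sec:domination}, and the orthogonal projections $\proj_{V^\bot}$ along these directions. The \emph{projective strong separation condition} means that, for each $V \in X_F$, the convex hulls of $\fii_1(X),\ldots,\fii_N(X)$ have pairwise disjoint images under $\proj_{V^\bot}$. The purpose of this note is to give a simpler proof of their two main theorems. In both, the derivative $\tau'(q)$ exists by Proposition \ref{prop:symbolic}.

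\begin{theorem} \label{thm:small}
  Let $\mu$ be a fully supported quasi-Bernoulli measure on a dominated planar self-affine set $X$ with the projective strong separation condition. If $0<q \ne 1$ and $0<\tau(q)/(q-1)<1$, then
  \[
    \dimh(X(\mu,\tau'(q))) = q\tau'(q)-\tau(q).
  \]
\end{theorem}

\begin{theorem} \label{thm:large}
  Let $\mu$ be a fully supported quasi-Bernoulli measure on a dominated planar self-affine set $X$ with the strong separation condition. Assume that $X_F$ is not a singleton and that the measures $(\proj_{V^\bot})_*\mu$, $V \in X_F$, have uniformly bounded densities. If $0<q \ne 1$, $1<\tau(q)/(q-1)<2$, and $q\tau'(q)-\tau(q)>1$, then
  \[
    \dimh(X(\mu,\tau'(q))) = q\tau'(q)-\tau(q).
  \]
\end{theorem}

These are Theorems 1.3 and 1.4 of \cite{BKK} with some hypotheses removed. In the first, we do not need $X_F$ to have more than one point, nor any bound on $q\tau'(q)-\tau(q)$. In the second, we do not need $q\tau'(q)-\tau(q)<2$. All references to \cite{BKK} are to the arXiv version.

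As usual, the lower bounds come from a Gibbs measure $\nu$ carried by the level set. In \cite{BKK}, its dimension is supplied by the theorem of B\'ar\'any, Hochman, and Rapaport \cite{BHR}, which rests on the Ledrappier--Young formula \cite{BK} and on Hochman's inverse theorem for entropy. For Theorem \ref{thm:small} none of this is necessary, since balls are comparable to cylinders.

For Theorem \ref{thm:large} there is a second difficulty. The lower bound in \cite{BKK} is deduced from \cite[Proposition 6.4]{BKK}, which assumes that the projections of $\mu$ have local dimension exactly one at $\nu$-typical points. A bounded density shows only that this dimension is at least one, because the projections of $\nu$ could a priori live where the density vanishes. We did not find the reverse inequality in \cite{BKK}. The following result, which we prove from scratch, deals with both difficulties at once. Here $h(\nu)$ is the entropy and $\chi_1(\nu)>0$ is the smaller of the two contraction rates; see Section \ref{sec:equilibrium}.

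\begin{theorem} \label{thm:ac}
  Let $X$ be a dominated planar self-affine set with the strong separation condition such that $X_F$ is not a singleton. If $\nu$ is a fully supported invariant quasi-Bernoulli measure with $h(\nu)>\chi_1(\nu)$, then $(\proj_{V^\bot})_*\nu$ is absolutely continuous for almost every $V$ with respect to the Furstenberg measure of $\nu$.
\end{theorem}

We have not found Theorem \ref{thm:ac} in the literature. The closest result seems to be that of Algom, Rodriguez Hertz, and Wang \cite[Theorem 1.3]{ARW}. They obtain absolute continuity in every direction for strongly irreducible and proximal self-affine measures, provided that the correlation dimension of the measure and the Frostman dimension of its Furstenberg measure add up to more than two.

Apart from textbook ergodic theory and analysis, we quote only two results: the multicone characterization of domination and the existence and uniqueness of Gibbs equilibrium states. Both are used in \cite{BKK} as well. Several of the arguments that we write out have known sources. The choice of $\nu$ follows \cite{BF,BKK}, and Lemma \ref{lem:balls}(2) and its use along return times are due to Falconer and Kempton \cite{FK}. Lemma \ref{lem:flat} is a case of the flattening property of uniformly perfect measures \cite{RS,Khalil}; here it has a direct proof. The way we apply it is related to the fractal uncertainty principle of Dyatlov and Jin \cite{DJ}, and to Shmerkin's principle \cite{Shmerkin} that full dimension and a power gain give absolute continuity. Lemma \ref{lem:count} is a counting version of local entropy averages \cite{HS}. The density argument in the proof of Theorem \ref{thm:large} goes back to Mauldin and Simon \cite{MS}; see also \cite[Proposition 3.1]{PSS}.

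Section \ref{sec:thermo} fixes the notation and Section \ref{sec:symbolic} constructs $\nu$. Theorem \ref{thm:ac} is proved in Section \ref{sec:ac}, and Theorems \ref{thm:small} and \ref{thm:large} in Section \ref{sec:multifractal}. Section \ref{sec:ac} is not needed for Theorem \ref{thm:small}.

\section{Thermodynamic Formalism} \label{sec:thermo}

We write $a \lesssim b$ or $a = O(b)$ if $a \le Cb$ with a constant that does not depend on the words, points, directions, or scales involved, and $a \asymp b$ if $a \lesssim b \lesssim a$.

\subsection{Shift Space}

Let $\Sigma = \{1,\ldots,N\}^\N$, with left shift $\sigma$. The words of length $n$ form $\Sigma_n$, and all finite words form $\Sigma_*$. We use $\iii|_n$ for the prefix of length $n$, $\iii \wedge \jjj$ for the longest common prefix, and $[\jjj]$ for a cylinder. For $\jjj = j_1 \cdots j_n$, set $\fii_\jjj = \fii_{j_1} \circ \cdots \circ \fii_{j_n}$, $A_\jjj = A_{j_1} \cdots A_{j_n}$, and $X_\jjj = \fii_\jjj(X)$. The singular values $\alpha_1(\jjj) \ge \alpha_2(\jjj)$ of $A_\jjj$ decrease when $\jjj$ is extended, and $\alpha_2(\jjj) \ge \lalpha^n$, where $\lalpha = \min_i \alpha_2(i)$.

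The strong separation condition holds throughout. Hence the coding map $\pi(\iii) = \lim_n \fii_{\iii|_n}(0)$ satisfies
\begin{equation} \label{eq:ssc}
  |\pi(\iii)-\pi(\jjj)| \gtrsim \alpha_2(\iii \wedge \jjj) \qquad \text{for } \iii \ne \jjj,
\end{equation}
and we use it to identify measures on $\Sigma$ and on $X$.

A function $\theta \colon \Sigma_* \to (0,\infty)$ is an \emph{almost-multiplicative potential} if $\theta(\jjj\kkk) \asymp \theta(\jjj)\theta(\kkk)$. A probability measure $\mu$ is \emph{fully supported and quasi-Bernoulli} if $\jjj \mapsto \mu([\jjj])$ is such a potential, which we also denote by $\mu$. In this case,
\begin{equation} \label{eq:qb}
  \mu|_{X_\jjj} \asymp \mu([\jjj])\,(\fii_\jjj)_*\mu.
\end{equation}

\subsection{Domination} \label{sec:domination}

The set $X$ is \emph{dominated} if $\max_{\jjj \in \Sigma_n} \alpha_2(\jjj)/\alpha_1(\jjj)$ decays exponentially in $n$. By \cite[Theorem B]{BG}, there is then a finite union $\CC \ne \RP$ of closed intervals which every $A_i$ maps into the interior of $\CC$. The set of \emph{Furstenberg directions} is
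\[
  X_F = \bigcap_{n \ge 1} \bigcup_{\jjj \in \Sigma_n} A_\jjj^{-1}\,\overline{\RP \setminus \CC}.
\]
It is non-empty, compact, and disjoint from $\CC$, and $X_F = \bigcup_i A_i^{-1}X_F$.

Rotate the plane so that the horizontal axis is not in $X_F$. Let $\proj_u(x,y) = x+uy$, and let $U \subset \R$ be the compact set of those $u$ for which $V = \ker\proj_u$ lies in $X_F$. The maps $\proj_u$ and $\proj_{V^\bot}$ differ by a similarity of ratio $\asymp 1$. We abbreviate $\eta_u = (\proj_u)_*\eta$ for a measure $\eta$ on $X$. The identity
\[
  \proj_u A_\jjj = a(u,\jjj)\proj_{u \cdot \jjj}
\]
defines $a(u,\jjj) \in \R$ and $u \cdot \jjj \in U$. We have $u \cdot \jjj\kkk = (u \cdot \jjj) \cdot \kkk$ and $U = \bigcup_i U \cdot i$. The following estimates are standard; compare \cite[Lemma 2.2]{BM}.

\begin{lemma} \label{lem:linear}
  For all $u,v \in U$, $\jjj \in \Sigma_*$, and $z \in \R^2$,
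  \begin{enumerate}[(1)]
    \item $|a(u,\jjj)| \asymp \alpha_1(\jjj)$,
    \item $|u \cdot \jjj - v \cdot \jjj| \asymp |u-v|\,\alpha_2(\jjj)/\alpha_1(\jjj)$,
    \item $\alpha_1(\jjj)|\proj_{u \cdot \jjj}z| \lesssim |A_\jjj z| \lesssim \alpha_1(\jjj)|\proj_{u \cdot \jjj}z| + \alpha_2(\jjj)|z|$.
  \end{enumerate}
  Moreover, $\alpha_1$ and $\alpha_2$ are almost-multiplicative.
\end{lemma}

\begin{proof}
  Fix two independent unit vectors with directions in $\CC$. One of them, say $w$, has $|A_\jjj w| \gtrsim \alpha_1(\jjj)$. The direction of $A_\jjj w$ is in $\CC$, hence away from $X_F$, so $|\proj_u A_\jjj w| \gtrsim \alpha_1(\jjj)$. This gives (1), as the upper bound is trivial. Taking determinants gives
  \[
    (u-v)\det A_\jjj = a(u,\jjj)a(v,\jjj)(u \cdot \jjj - v \cdot \jjj),
  \]
  and (2) follows from $|\det A_\jjj| = \alpha_1(\jjj)\alpha_2(\jjj)$. The first bound in (3) is immediate from (1). For the second, write $z = (x,y)$ as $(\proj_{u \cdot \jjj}z,0) + y(-u \cdot \jjj,1)$ and note that $A_\jjj(-u \cdot \jjj,1) = a(u,\jjj)^{-1}(\det A_\jjj)(-u,1)$. The last claim follows from (1), since $a(u,\jjj\kkk) = a(u,\jjj)a(u \cdot \jjj,\kkk)$.
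\end{proof}

\subsection{Equilibrium States} \label{sec:equilibrium}

For an almost-multiplicative $\theta$ and a $\sigma$-invariant probability measure $\eta$, let
\[
  P(\theta) = \lim_{n \to \infty} \frac1n \log\sum_{\jjj \in \Sigma_n} \theta(\jjj),
  \qquad
  \Lambda(\theta,\eta) = \lim_{n \to \infty} \frac1n \int \log\theta(\iii|_n) \dd\eta(\iii).
\]
The second limit is uniform in $\eta$, so $\Lambda(\theta,\cdot\,)$ is weak$^*$ continuous. The entropy $h(\eta)$ is upper semi-continuous. If $\eta$ is ergodic, then $\frac1n\log\theta(\iii|_n) \to \Lambda(\theta,\eta)$ and $\frac1n\log\eta([\iii|_n]) \to -h(\eta)$ almost everywhere. We put $\chi_m(\eta) = -\Lambda(\alpha_m,\eta)>0$ for $m \in \{1,2\}$.

\begin{theorem}[\cite{Barreira,Mummert}] \label{thm:gibbs}
  If $\theta$ is almost-multiplicative, then $P(\theta)$ is the maximum of $h(\eta)+\Lambda(\theta,\eta)$ over invariant probability measures $\eta$. The maximizer $\nu$ is unique and ergodic, and $\nu([\jjj]) \asymp e^{-nP(\theta)}\theta(\jjj)$ for $\jjj \in \Sigma_n$.
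\end{theorem}

\section{Symbolic Spectrum} \label{sec:symbolic}

The singular value function $\fii^s$ equals $\alpha_1^s$ for $s \in [0,1]$, $\alpha_1\alpha_2^{s-1}$ for $s \in [1,2]$, and $(\alpha_1\alpha_2)^{s/2}$ for $s \ge 2$. Let $\mu$ be fully supported and quasi-Bernoulli. For $q \ne 1$, the function $s \mapsto P(\mu^q(\fii^s)^{1-q})$ is strictly monotone. If $s_q$ is its zero, the \emph{symbolic $L^q$-spectrum} is $\tau(q) = (q-1)s_q$.

We treat the two dimension ranges together by taking $m=1$ for Theorem \ref{thm:small} and $m=2$ for Theorem \ref{thm:large}. Put
\[
  \omega = \alpha_1/\alpha_m,
\]
so that $\fii^s = \omega\alpha_m^s$ for $m-1 \le s \le m$. Geometrically, $X_\jjj$ can be covered by $O(\omega(\jjj))$ balls of radius $\alpha_m(\jjj)$.

\begin{prop} \label{prop:symbolic}
  If $q \ne 1$ and $m-1<\tau(q)/(q-1)<m$, then $\tau$ is differentiable at $q$, and there is an ergodic quasi-Bernoulli measure $\nu$ such that
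  \begin{gather}
    \nu([\jjj]) \asymp \omega(\jjj)\biggl(\frac{\mu([\jjj])}{\omega(\jjj)}\biggr)^q \alpha_m(\jjj)^{-\tau(q)}, \label{eq:gibbs} \\
    \tau'(q) = \frac{\Lambda(\omega/\mu,\nu)}{\chi_m(\nu)},
    \qquad
    q\tau'(q)-\tau(q) = \frac{h(\nu)+\Lambda(\omega,\nu)}{\chi_m(\nu)}. \label{eq:legendre}
  \end{gather}
\end{prop}

\begin{proof}
  Let $s(\eta)$ and $t(\eta)$ be the two quotients in \eqref{eq:legendre} with $\nu$ replaced by an invariant probability measure $\eta$. Then $s$ is continuous and $t$ is upper semi-continuous, so
  \[
    \tau_m(p) = \min_\eta\,(ps(\eta)-t(\eta))
  \]
  defines a Lipschitz function. The potential $\theta_{p,c} = \omega^{1-p}\mu^p\alpha_m^{-c}$ satisfies
  \[
    h(\eta)+\Lambda(\theta_{p,c},\eta) = \chi_m(\eta)\bigl(c-ps(\eta)+t(\eta)\bigr).
  \]
  By Theorem \ref{thm:gibbs}, $P(\theta_{p,c}) = 0$ exactly when $c = \tau_m(p)$, and the minimum above is attained at a unique measure $\nu_p \asymp \theta_{p,\tau_m(p)}$. As $p \to q$, every limit point of $\nu_p$ is a minimizer for $q$, so $\nu_p \to \nu_q$. Since
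  \[
    (p-q)s(\nu_p) \le \tau_m(p)-\tau_m(q) \le (p-q)s(\nu_q),
  \]
  we get $\tau_m'(q) = s(\nu_q)$, and hence $q\tau_m'(q)-\tau_m(q) = t(\nu_q)$.

  Finally, $\mu^p(\fii^s)^{1-p} = \theta_{p,(p-1)s}$ for $m-1 \le s \le m$. Thus $\tau(q) = \tau_m(q)$. For $p$ near $q$, the number $\tau_m(p)/(p-1)$ still lies in $(m-1,m)$, so it equals $s_p$. Therefore $\tau = \tau_m$ near $q$, and we take $\nu = \nu_q$.
\end{proof}

\section{Absolute Continuity} \label{sec:ac}

In this section, $X$ and $\nu$ are as in Theorem \ref{thm:ac}, $h = h(\nu)$, and $\chi = \chi_1(\nu)$. The idea is the following. When $u$ moves in a window of length $\delta$, the cylinders of diameter $\delta$ that project to the same place slide past each other, at speeds given by their heights. Since $h>\chi$, there are many different heights, and this creates cancellation at frequency $\delta^{-2}$. The projections are thus smoother, by a fixed power, than their own dimension predicts. This is possible only if that dimension is one.

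\subsection{Furstenberg Measure}

Extend $\nu$ to an invariant measure on $\{1,\ldots,N\}^\Z$. By Lemma \ref{lem:linear}(2), the sets $U \cdot i_{-n} \cdots i_0$ decrease to a point $u$. The law $\lambda$ of $u$ is the \emph{Furstenberg measure} of $\nu$. The joint law $\nu^*$ of $(u,i_1i_2\cdots)$ is invariant under
\[
  T(u,\iii) = (u \cdot i_1,\sigma\iii),
\]
and $\nu^* \asymp \lambda \times \nu$ because $\nu$ is quasi-Bernoulli. Every power $T^L$ is ergodic. Indeed, if $G = \sigma^{-L}G \subset \Sigma$, then $\nu(F \cap G) \gtrsim \nu(F)\nu(G)$ for all cylinders $F$ of length divisible by $L$, and hence also for $F = \Sigma \setminus G$. So $\sigma^L$ is ergodic, and $T^L$ is a factor of its natural extension.

For $0<\delta<\min\{1,\diam U\}$, condition on the shortest word $\jjj = i_{-n} \cdots i_0$ with $\diam(U \cdot \jjj) \le \delta$, and let $\FF_\delta$ be the finite family of the resulting conditional laws of $u$. Each of them lives on a set $U \cdot \jjj$ of diameter at most $\delta$. The measure $\lambda$, and each member of $\FF_{\delta'}$ with $\delta' \ge \delta$, is a convex combination of members of $\FF_\delta$.

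For a finite signed measure $\rho$ on $\R$, let $\hat\rho(\xi) = \int e^{i\xi x} \dd\rho(x)$ and $Q(\rho,r) = \sup_x |\rho|([x,x+r])$. Plancherel's theorem, applied to $\rho * \mathbf{1}_{[0,r/K]}$, gives for each fixed $K \ge 1$
\begin{equation} \label{eq:plancherel}
  \int_{|\xi| \le K/r} |\hat\rho(\xi)|^2 \dd\xi \lesssim r^{-1}Q(\rho,r)\,|\rho|(\R).
\end{equation}
For positive $\rho$, integrating against a Fej\'er kernel gives Esseen's inequality: $Q(\rho,r)$ is at most an absolute constant times $r\int_{|\xi| \le 1/r} |\hat\rho(\xi)| \dd\xi$.

\begin{lemma} \label{lem:flat}
  For every $\eps>0$ there is $c>0$ such that, for all $\delta$ and $\zeta \in \FF_\delta$, the set $\{|\xi| \le \delta^{-3} : |\hat\zeta(\xi)|>\delta^c\}$ can be covered by $O(\delta^{-\eps})$ intervals of length $1/\delta$.
\end{lemma}

\begin{proof}
  We first find $0<b<1$ such that $|\hat\zeta(\xi)| \le b$ whenever $\zeta \in \FF_\delta$ and $|\xi| \ge 1/\delta$. By convexity, we may assume $|\xi| = 1/\delta$. As $U$ is not a singleton, we can fix words $\kkk,\kkk'$ with $U \cdot \kkk$ and $U \cdot \kkk'$ disjoint. If $\zeta$ comes from $\jjj$, then $\alpha_2(\jjj)/\alpha_1(\jjj) \asymp \delta$ by minimality. So the sets $U \cdot \kkk\jjj$ and $U \cdot \kkk'\jjj$ are at distance $\gtrsim \delta$. Both have $\zeta$-measure $\gtrsim 1$, since $\nu$ is quasi-Bernoulli. The claim now follows from $|\hat\zeta(\xi)|^2 = \iint \cos(\xi(u-v)) \dd\zeta(u) \dd\zeta(v)$, where $|\xi(u-v)| \le 1$.

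  Let $M \ge 2$ and let $p$ be the least integer with $b^p \le 1/M$. If $\rho$ is a convolution of $p$ members of $\FF_\delta$, then Esseen's inequality gives $Q(\rho,\delta/M) \le C/M$ with an absolute constant $C$. We show by induction on $n \ge 0$, for all $\delta$ and all such $\rho$, that
  \begin{equation} \label{eq:concentration}
    Q(\rho,\delta M^{-n}) \le \bigl((2p+1)C/M\bigr)^n.
  \end{equation}
  Let $I$ be an interval of length $\delta M^{-n-1}$. Write $\rho$ as a convex combination of convolutions $\rho'$ of $p$ members of $\FF_{\delta/M}$. Those $\rho'$ that charge $I$ are supported within distance $p\delta/M$ of $I$, so their total weight is at most $(2p+1)C/M$. Applying the induction hypothesis to each of them proves \eqref{eq:concentration} for $n+1$.

  Since $p = O(\log M)$, we can fix $M$ with $(2p+1)C \le M^{\eps/3}$. Then \eqref{eq:concentration} and \eqref{eq:plancherel}, for $\rho = \zeta^{*p}$ and $r = \delta^3$, give
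  \[
    \int_{|\xi| \le 2\delta^{-3}} |\hat\zeta(\xi)|^{2p} \dd\xi \lesssim \delta^{-1-2\eps/3}.
  \]
  The function $|\hat\zeta|$ is $\delta$-Lipschitz. Hence each point of a $1/\delta$-separated subset of the set in the statement contributes $\gtrsim \delta^{(2p+1)c-1}$ to this integral. The lemma follows with $c = \eps/(6p+3)$.
\end{proof}

\subsection{Counting Cylinders}

Let $d$ be the largest number in $[0,1]$ such that
\[
  \ldimloc(\nu_u,\proj_u\pi(\iii)) \ge d \qquad \text{for $\lambda \times \nu$-almost all $(u,\iii)$},
\]
and put $\gamma = h-d\chi>0$. A typical line with direction in $X_F$ should meet at most about $e^{n\gamma}$ typical cylinders of level $n$. The next lemma shows that, after discarding a set of small measure, this holds for every such line. For $E \subset \Sigma$, we write $E_n = \{\iii|_n : \iii \in E\}$.

\begin{lemma} \label{lem:count}
  Let $0<\eps<\chi/2$ and $\delta_n = e^{-n(\chi-\eps)}$. There is an increasing sequence of closed sets $E \subset \Sigma$ with $\nu(E) \to 1$ for which the following hold, with constants depending on $E$.
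  \begin{enumerate}[(1)]
    \item If $\kkk \in E_n$, then $\diam X_\kkk \lesssim \delta_n$ and $\nu([\kkk]) \lesssim e^{-n(h-\eps)}$.
    \item If $0 \le l \le n$, $\jjj \in \Sigma_l$, $u \in U$, and $J$ is an interval of length $\delta_n$, then
    \[
      \#\{\kkk \in E_n : \kkk|_l = \jjj,\ J \cap \proj_u X_\kkk \ne \emptyset\} \lesssim e^{(n-l)\gamma+5\eps n}.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Take a closed ball $B$ about the origin with $\fii_i(B) \subset B$ for all $i$. The interval $I(u,\jjj) = \proj_u\fii_\jjj(B)$ contains $\proj_u X_\jjj$ and has length $\asymp \alpha_1(\jjj)$. Fix a compactly supported continuous $f \colon \R \to [0,1]$ which equals $1$ on a large interval about $0$, and define
  \[
    w(u,\jjj) = \int f\biggl(\frac{x-\proj_u\fii_\jjj(0)}{\alpha_1(\jjj)}\biggr) \dd\nu_u(x),
    \qquad
    g(u,\jjj) = \log\frac{w(u,\jjj)}{\nu([\jjj])}.
  \]
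  Both are continuous in $u$. Given $x \in \R$, sort the words $\jjj \in \Sigma_L$ with $x \in I(u,\jjj)$ by the value of $\lfloor \log_2\alpha_1(\jjj) \rfloor$. There are at most $CL$ classes, with $C$ independent of $L$. By the choice of $f$, each $w(u,\jjj)$ is at least the total $\nu$-mass of the class of $\jjj$. Hence
  \begin{equation} \label{eq:one-block}
    \sum_{\jjj \in \Sigma_L \,:\, x \in I(u,\jjj)} e^{-g(u,\jjj)} \le CL.
  \end{equation}
  By the definition of $d$, we have $\limsup_L \frac1L\log w(u,\iii|_L) \le -d\chi$ almost everywhere, and $w \le 1$. Fatou's lemma therefore lets us fix $L$ so that $\bar g = \frac1L\int g(u,\iii|_L) \dd\nu^*$ satisfies
  \begin{equation} \label{eq:mean}
    \bar g + \tfrac1L\log(CL) \le \gamma+\eps.
  \end{equation}

  For a concatenation of words of length $L$, set
  \[
    S(u,\jjj_1 \cdots \jjj_p) = \sum_{k=1}^p g(u \cdot \jjj_1 \cdots \jjj_{k-1},\jjj_k).
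  \]
  The condition $x \in I(u,\jjj\kkk)$ implies $x \in I(u,\jjj)$. It is equivalent to $x' \in I(u \cdot \jjj,\kkk)$, where $x' = (x-\proj_u\fii_\jjj(0))/a(u,\jjj)$. So \eqref{eq:one-block} iterates to
  \begin{equation} \label{eq:many-blocks}
    \sum_{\kkk \in \Sigma_{pL} \,:\, x \in I(u,\kkk)} e^{-S(u,\kkk)} \le (CL)^p.
  \end{equation}
  By Birkhoff's theorem for $T^L$, for $\nu$-almost every $\iii$ there is $u$ with $S(u,\iii|_n)/n \to \bar g$ along multiples $n$ of $L$. The convergence is then uniform in $u \in U$, because $g$ is continuous and $\diam(U \cdot \iii|_n) \to 0$. For $K \in \N$, let $E$ be the set of $\iii$ for which
  \[
    |\log\alpha_1(\iii|_n)+n\chi|, \qquad |\log\nu([\iii|_n])+nh|, \qquad \sup_{u \in U}|S(u,\iii|_n)-n\bar g|
  \]
  are at most $\eps n+K$ for all $n$, the last one for multiples of $L$. These sets satisfy (1), and $\nu(E) \to 1$ as $K \to \infty$.

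  Suppose that $l \le n$ are multiples of $L$ and $\jjj \in \Sigma_l$. If $\jjj\kkk \in E_n$, then
  \[
    S(u \cdot \jjj,\kkk) = S(u,\jjj\kkk)-S(u,\jjj) \le (n-l)\bar g+2\eps n+2K.
  \]
  By \eqref{eq:many-blocks} in the direction $u \cdot \jjj$ and \eqref{eq:mean}, a given point lies in $I(u,\jjj\kkk)$ for $O(e^{(n-l)\gamma+3\eps n})$ words $\jjj\kkk \in E_n$. The same follows for arbitrary $l \le n$ by rounding $l$ up and $n$ down, at the cost of a factor $N^{2L}$. Finally, these intervals have length $\gtrsim e^{-2\eps n}\delta_n$. So a grid of $O(e^{2\eps n})$ points in $J$ hits all those that meet $J$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
  Fix $0<\beta<1$ with $\lalpha^\beta>e^{-\chi/2}$. Let $c$ be given by Lemma \ref{lem:flat} for the exponent $\beta\gamma/(2\chi)$, and put $\kappa = \min\{c\chi/2,\beta\gamma/2\}$. Apply Lemma \ref{lem:count} with $\eps \le \kappa/34$, and let $\eta = \nu|_E$ for one of the sets $E$. Fix a smooth $\psi \ge 0$, compactly supported in $\R \setminus \{0\}$, with $\psi(\xi) = 1$ for $1 \le |\xi| \le e^{2\chi}$. We claim that, for large $n$, $\delta = \delta_n$, $R = \delta^{-2}$, and all $\zeta \in \FF_\delta$,
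  \begin{equation} \label{eq:gain}
    \iint \psi(\xi/R)\,|\widehat{\eta_u}(\xi)|^2 \dd\xi \dd\zeta(u) \lesssim R^{1-d-\kappa/(4\chi)}.
  \end{equation}

  The claim implies the theorem. Indeed, it also holds with $\lambda$ in place of $\zeta$, and summing over $n$ shows that
  \[
    \int_{|\xi| \ge 1} |\xi|^{s-1}|\widehat{\eta_u}(\xi)|^2 \dd\xi < \infty
  \]
  for each $s<d+\kappa/(4\chi)$, for $\lambda$-almost all $u$, and for all the sets $E$. If $d<1$, we may take $d<s<1$. Then $\eta_u$ has finite $s$-energy \cite[Theorem 3.10]{Mattila}, so it vanishes on sets of Hausdorff dimension less than $s$. The same holds for the increasing limit $\nu_u$, which thus has lower local dimension at least $s$ almost everywhere. This contradicts the definition of $d$. Hence $d=1$ and we may take $s=1$. Each $\eta_u$ then has a density in $L^2$, so $\nu_u$ is absolutely continuous.

  To prove \eqref{eq:gain}, fix $v$ in the support of $\zeta$. For $\jjj \in E_n$, let $y_\jjj$ be the second coordinate of a point of $X_\jjj$, and put $\Delta = \max_{\jjj \in E_n} \diam X_\jjj \lesssim \delta$. Since $\proj_u(x,y) = \proj_v(x,y)+(u-v)y$, expanding $e^{i\xi(u-v)(y-y_\jjj)}$ in its Taylor series gives
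  \[
    \widehat{\eta_u}(\xi) = \sum_{p \ge 0} \frac{(i\xi(u-v)\Delta)^p}{p!} \sum_{\jjj \in E_n} e^{i\xi(u-v)y_\jjj}\,\widehat{\rho_{\jjj,p}}(\xi),
  \]
  where $\rho_{\jjj,p}$ is the image under $\proj_v$ of $((y-y_\jjj)/\Delta)^p\,\eta|_{X_\jjj}$. In the domain of integration, $|\xi(u-v)\Delta| \lesssim 1$. By the triangle inequality in $L^2$, it suffices to bound
  \begin{equation} \label{eq:square}
    \iint \psi(\xi/R)\,\biggl|\sum_{\jjj \in E_n} e^{i\xi(u-v)y_\jjj}\,\widehat{\rho_\jjj}(\xi)\biggr|^2 \dd\xi \dd\zeta(u)
  \end{equation}
  for arbitrary signed measures with $|\rho_\jjj| \le (\eta|_{X_\jjj})_v$.

  Expand the square, and write $\jjj \sim \kkk$ if $\proj_v X_\jjj$ and $\proj_v X_\kkk$ are within distance $(1+\diam X)\delta$. For the other pairs, integration in $\xi$ produces the kernel $R\hat\psi(Rt)$ with $|t| \ge \delta = R^{-1/2}$. Their total contribution therefore decays faster than any power of $R$. Using $2|\widehat{\rho_\jjj}\widehat{\rho_\kkk}| \le |\widehat{\rho_\jjj}|^2+|\widehat{\rho_\kkk}|^2$, the pairs $\jjj \sim \kkk$ contribute at most
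  \begin{equation} \label{eq:schur}
    \sum_{\jjj \in E_n} \int \psi(\xi/R)\,|\widehat{\rho_\jjj}(\xi)|^2 \sum_{\kkk \sim \jjj} \bigl|\hat\zeta(\xi(y_\jjj-y_\kkk))\bigr| \dd\xi.
  \end{equation}

  Consider the inner sum, for fixed $\jjj$ and $|\xi| \asymp R$. By Lemma \ref{lem:count}(2) with $l=0$, it has $O(e^{n(\gamma+5\eps)})$ terms. By Lemma \ref{lem:flat}, a term is at most $\delta^c \le e^{-n\kappa}$ unless $y_\kkk$ lies in one of $O(e^{n\beta\gamma/2})$ intervals of length $O(\delta)$. For each such interval, the corresponding sets $X_\kkk$ lie in a single ball of radius $O(\delta)$. By \eqref{eq:ssc} and the choice of $\beta$, these words $\kkk$ share a prefix of length $\lfloor \beta n \rfloor$ when $n$ is large. So there are $O(e^{n(\gamma-\beta\gamma+5\eps)})$ of them, again by Lemma \ref{lem:count}(2). Altogether, the inner sum is $O(e^{n(\gamma+5\eps-\kappa)})$.

  Next, $1/R = \delta_{2n}$. Lemma \ref{lem:count}, applied to the words of $E_{2n}$ that begin with $\jjj$, gives $Q(\rho_\jjj,1/R) \lesssim e^{n(\gamma-2h+12\eps)}$. By \eqref{eq:plancherel} and $\sum_\jjj |\rho_\jjj|(\R) \le 1$, the expression \eqref{eq:schur} is therefore at most a constant times
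  \[
    Re^{n(2\gamma-2h-\kappa+17\eps)} \le Re^{-n(2d\chi+\kappa/2)} \le R^{1-d-\kappa/(4\chi)}.
  \]
  This bounds \eqref{eq:square} and proves \eqref{eq:gain}.
\end{proof}

\section{Multifractal Formalism} \label{sec:multifractal}

We first compare balls with cylinders.

\begin{lemma} \label{lem:balls}
  There are $\roo_1,\roo_2>0$ such that the following hold for every fully supported quasi-Bernoulli measure $\eta$, all $\iii \in \Sigma$, and $\jjj = \iii|_n$.
  \begin{enumerate}[(1)]
    \item Under the projective strong separation condition,
    \[
      \eta(B(\pi(\iii),\roo_1\alpha_1(\jjj))) \le \eta([\jjj]) \le \eta(B(\pi(\iii),\roo_2\alpha_1(\jjj))).
    \]
    \item If $u \in U$, $(u',\iii') = (u \cdot \jjj,\sigma^n\iii)$, and $I = B(\proj_{u'}\pi(\iii'),\alpha_2(\jjj)/\alpha_1(\jjj))$, then
    \[
      \eta(B(\pi(\iii),\roo_1\alpha_2(\jjj))) \lesssim \eta([\jjj])\,\eta_{u'}(I) \lesssim \eta(B(\pi(\iii),\roo_2\alpha_2(\jjj))).
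    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  In (1), compactness shows that the sets $\proj_u X_i$ are separated uniformly in $u \in U$. By Lemma \ref{lem:linear}(3), this improves \eqref{eq:ssc} to $|\pi(\iii)-\pi(\kkk)| \gtrsim \alpha_1(\iii \wedge \kkk)$. So the small ball meets $X$ only in $X_\jjj$, while the large ball contains $X_\jjj$.

  In (2), the small ball meets $X$ only in $X_\jjj$ by \eqref{eq:ssc}. By Lemma \ref{lem:linear}(3),
  \[
    X_\jjj \cap B(\pi(\iii),\roo_1\alpha_2(\jjj)) \subset \fii_\jjj(X \cap \proj_{u'}^{-1}I) \subset B(\pi(\iii),\roo_2\alpha_2(\jjj)),
  \]
  and the claim follows from \eqref{eq:qb}.
\end{proof}

From now on, $\mu$ and $q$ are as in Theorem \ref{thm:small} or \ref{thm:large}, and $\nu$ is given by Proposition \ref{prop:symbolic}. In both cases, Lemma \ref{lem:balls} and the hypotheses give
\begin{equation} \label{eq:upper}
  \mu(B(\pi(\iii),\roo_1\alpha_m(\jjj))) \lesssim \mu([\jjj])/\omega(\jjj) \qquad \text{for all } \iii \in [\jjj].
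\end{equation}

\begin{prop} \label{prop:formalism}
  Suppose that for $\nu$-almost every $\iii$ there is an increasing sequence $(n_k)$ with $n_{k+1}/n_k \to 1$ such that the words $\jjj = \iii|_{n_k}$ satisfy
  \begin{equation} \label{eq:returns}
    \mu(B(\pi(\iii),\roo_2\alpha_m(\jjj))) \gtrsim \frac{\mu([\jjj])}{\omega(\jjj)},
    \qquad
    \nu(B(\pi(\iii),\roo_1\alpha_m(\jjj))) \lesssim \frac{\nu([\jjj])}{\omega(\jjj)}.
  \end{equation}
  Then $\dimh(X(\mu,\tau'(q))) = q\tau'(q)-\tau(q)$.
\end{prop}

\begin{proof}
  Write $s = \tau'(q)$ and fix $\eps>0$. The minimal words with $\alpha_m(\jjj) \le r$ partition $\Sigma$ and satisfy $\alpha_m(\jjj) \asymp r$. Let $Z_r$ consist of those with $\mu([\jjj])/\omega(\jjj) \ge r^{s+\eps}$. By \eqref{eq:upper}, each point of $X(\mu,s)$ lies in $Y_r = \bigcup_{\jjj \in Z_r} X_\jjj$ for all small $r$. Since $q>0$, \eqref{eq:gibbs} shows that the number of balls of radius $r$ needed to cover $Y_r$ is at most a constant times
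  \[
    \sum_{\jjj \in Z_r} \omega(\jjj) \le r^{-q(s+\eps)} \sum_{\jjj \in Z_r} \omega(\jjj)\biggl(\frac{\mu([\jjj])}{\omega(\jjj)}\biggr)^q \lesssim r^{\tau(q)-q(s+\eps)}.
  \]
  Thus $X(\mu,s)$ is covered by the sets $\bigcap_{r<1/k} Y_r$, $k \in \N$, each of upper box dimension at most $q(s+\eps)-\tau(q)$. This proves the upper bound.

  For the lower bound, \eqref{eq:legendre} shows that, for $\nu$-almost every $\iii$ and $\jjj = \iii|_n$,
  \[
    \frac{\log(\mu([\jjj])/\omega(\jjj))}{\log\alpha_m(\jjj)} \to s,
    \qquad
    \frac{\log(\nu([\jjj])/\omega(\jjj))}{\log\alpha_m(\jjj)} \to qs-\tau(q)
  \]
  as $n \to \infty$. Since $n_{k+1}/n_k \to 1$, local dimensions can be computed along any fixed multiple of the radii $\alpha_m(\iii|_{n_k})$. So \eqref{eq:upper} and \eqref{eq:returns} give $\dimloc(\mu,\pi(\iii)) = s$ and $\ldimloc(\nu,\pi(\iii)) \ge qs-\tau(q)$ almost everywhere. The mass distribution principle finishes the proof.
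\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
  Here $\omega = 1$, and Lemma \ref{lem:balls}(1) gives \eqref{eq:returns} with $n_k = k$. Apply Proposition \ref{prop:formalism}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
  By \eqref{eq:legendre}, we have
  \[
    q\tau'(q)-\tau(q) = 1+\frac{h(\nu)-\chi_1(\nu)}{\chi_2(\nu)},
  \]
  so $h(\nu)>\chi_1(\nu)$. By Theorem \ref{thm:ac}, $\nu_u$ is absolutely continuous for $\lambda$-almost all $u$.

  Let $G_u$ be the set where the density of $\mu_u$ is positive. The measure $(\mu|_{X_\jjj})_u$ has mass $\mu([\jjj])$ and is carried by $G_u \cap \proj_u X_\jjj$. By \eqref{eq:qb}, Lemma \ref{lem:linear}(1), and the bound on the density of $\mu_{u \cdot \jjj}$, its density is $O(\mu([\jjj])/\alpha_1(\jjj))$. Hence $G_u \cap \proj_u X_\jjj$ has Lebesgue measure $\gtrsim \alpha_1(\jjj)$, while its diameter is $\lesssim \alpha_1(\jjj)$. So no point of $\proj_u X$ is a density point of $\R \setminus G_u$, and Lebesgue almost all of $\proj_u X$ lies in $G_u$.

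  By Lebesgue's differentiation theorem, it follows that for $\nu^*$-almost all $(u,\iii)$ there is $K \in \N$ such that
  \[
    \mu_u(B(\proj_u\pi(\iii),r)) \ge r/K
    \quad\text{and}\quad
    \nu_u(B(\proj_u\pi(\iii),r)) \le Kr
  \]
  for all $0<r \le 1$. Fix $K$ so that this holds on a set $H$ with $\nu^*(H)>0$. By Birkhoff's theorem, for $\nu^*$-almost all $(u,\iii)$ the times $n_k$ with $T^{n_k}(u,\iii) \in H$ have positive density, so $n_{k+1}/n_k \to 1$. At these times, Lemma \ref{lem:balls}(2) gives \eqref{eq:returns}, and Proposition \ref{prop:formalism} applies.
\end{proof}

\end{document}
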